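\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wG}{\widehat{G}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\dt}{\mathrm{det}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\Ort}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
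\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Dual Pairs in Projective Classical Groups and Spin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the reductive dual pairs in the groups $\PSp_N$ and $\PO_N$ up to conjugacy, and in the groups $\PSO_N$ and $\Spin_N$ up to the action of $\Ort_N$, over an algebraically closed field of characteristic zero. For this purpose, we study semisimple algebras with involution graded by an elementary abelian $2$-group, together with their graded commutants. The graded-simple constituents of such an algebra are described by quadratic functions on affine subspaces of the grading group, and passing to the other member of the pair amounts to the Fourier transform.
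\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Reductive dual pairs, that is, pairs of reductive subgroups each of which is the centralizer of the other, entered representation theory through the work of R.~Howe on theta series and classical invariant theory \cite{Ho79,Ho89}. In a symplectic group they come from tensor products of Hermitian forms (see also \cite{MVW}), and there are similar descriptions for the other linear classical groups \cite{Sch99}. Dual pairs in complex reductive Lie algebras were studied by H.~Rubenthaler \cite{Ru94}. The answer for a group cannot be read off from its Lie algebra: the members of a pair may be disconnected, or even finite, and the list depends on the isogeny type. The members of dual pairs are precisely the centralizers of reductive subgroups, so they are also the isotropy groups of semisimple points in the construction of character varieties.

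The pairs whose two members coincide are the maximal diagonalizable subgroups. In the automorphism group of a Lie algebra, these correspond to fine gradings, which were classified for the classical simple Lie algebras in \cite{HPP,Eld10} (see also the monograph \cite{EK}). Maximal abelian subgroups of compact projective and spin groups were studied by J.~Yu \cite{Yu1,Yu2}, and their connection with binary codes in the spin case goes back to J.~Wood \cite{Wo89}.

M.~Gaetz \cite{Ga1} considered the classification of all dual pairs in the complex classical groups and in their projective counterparts $\PGL_N$, $\PSp_N$, $\PO_N$ and $\PSO_N$. She treated $\GL_N$, $\SL_N$, $\Sp_N$, $\Ort_N$ and $\SO_N$, obtained partial results in the projective case, and later settled the case of $\PGL_N$ in \cite{Ga2}. Lifts of dual pairs from orthogonal groups to pin groups were examined in \cite{GLM}. To our knowledge, the classification has remained open for $\PSp_N$, $\PO_N$, $\PSO_N$ and $\Spin_N$.

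The aim of this paper is to solve the problem for these four series (Theorems~\ref{thm:PI}, \ref{thm:PSO} and~\ref{thm:Spin}). Together with the results just mentioned, this covers all simple groups of classical type that are adjoint or simply connected. For $\PSO_N$ and $\Spin_N$ we work up to the action of $\Ort_N$, and we do not determine which classes split into two under the connected group. Half-spin groups and exceptional groups are not considered.

We adapt the method by which C.~De Naday Hornhardt and M.~Kochetov \cite{HK} classified gradings on classical Lie superalgebras. It consists in using the duality between gradings and actions to move the problem to a graded associative algebra with involution, and then describing this algebra by Hermitian forms over graded-division algebras. The purely even part of their structure theory, which is what we need, builds on \cite{BK10,Eld10}. Since the members of a dual pair are usually not abelian, they do not grade the whole matrix algebra. However, the commutator puts a finite quotient $G$ of one member in duality with a finite quotient of the other, an observation that we take from \cite{Ga1,Ga2}. As a result, a dual pair gives rise to a $G$-graded subalgebra and a $\wG$-graded subalgebra that are graded commutants of each other. We show that the parameters of a Hermitian form can then be merged into a single function on $G$, a kind of twisted Frobenius--Schur indicator (cf.~\cite{KM90}), and that the functions attached to the two subalgebras are related by the Fourier transform. What remains is to find the few configurations that do not come from dual pairs; they generalize the non-fine gradings that had to be discarded in \cite{Eld10}.

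Section~\ref{sec:prelim} fixes notation and recalls the structure of graded algebras with involution. Section~\ref{sec:balanced} introduces graded commutants and classifies the algebras that we call balanced. Section~\ref{sec:groups} carries this classification over to the groups, one series at a time, and ends with examples.

\section{Preliminaries}\label{sec:prelim}

The ground field $\FF$ is algebraically closed of characteristic $0$. Vector spaces are finite-dimensional, algebras are associative and unital, and involutions are $\FF$-linear. Reductive groups are not assumed to be connected; their rational representations are completely reducible.

\subsection{Dual pairs}

\begin{defi}
A \emph{dual pair} in a linear algebraic group is an ordered pair of closed reductive subgroups, each of which is the centralizer of the other.
\end{defi}

Fix $\eps\in\{\pm1\}$ and a space $V\ne0$ with a nondegenerate bilinear form such that $\langle w,v\rangle=\eps\langle v,w\rangle$. Let $\vphi$ be the adjoint involution of $\End(V)$, and let $\I(V)$ be the isometry group, which is $\Ort(V)$ or $\Sp(V)$. The quotient $\PI(V)=\I(V)/\{\pm1\}$ is the automorphism group of $(\End(V),\vphi)$. If $\eps=1$, an isometry is \emph{proper} if its determinant is $1$, and we write $K^+=K\cap\SO(V)$ for $K\subseteq \Ort(V)$.

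For a subgroup $K\subseteq\I(V)$, set
\[
K^\sharp=\{r\in\I(V)\mid rk=\pm kr\text{ for all }k\in K\}.
\]
Taking preimages, we identify the dual pairs in $\PI(V)$ with the pairs $(K,K')$ of reductive subgroups of $\I(V)$ such that $K'=K^\sharp$ and $K=(K')^\sharp$. For $\eps=1$ and even $\dim V$, the dual pairs in $\PSO(V)=\SO(V)/\{\pm1\}$ are described in the same way by $K'=(K^\sharp)^+$ and $K=((K')^\sharp)^+$.

We will use the following elements of $\Ort_2$:
\[
\zeta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\rho=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Note that $\rho x\rho^{-1}=\det(x)\,x$ for all $x\in\Ort_2$.

\subsection{Algebras with involution and their unitary groups}

Let $(A,\vphi)$ be any semisimple algebra with involution. The \emph{type} $\tau(P)$ of a simple module $P$ is $1$, $-1$ or $0$ according as $\vphi$ is orthogonal on the corresponding simple component, is symplectic on it, or moves it to another component. Dual modules are formed by means of $\vphi$. A bilinear form $b$ on a module is \emph{$\vphi$-invariant} if $b(av,w)=b(v,\vphi(a)w)$ for all $a\in A$.

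\begin{lemma}\label{lem:forms}
Let $M=\bigoplus_P P^{m_P}$, where $P$ runs over the simple $A$-modules.
\begin{enumerate}
\item The trace of $\vphi$ on $A$ is $\sum_P\tau(P)\dim P$.
\item The trace of transposition on the space of $\vphi$-invariant forms on $M$ is $\sum_P\tau(P)m_P$.
\item $M$ has a nondegenerate $\vphi$-invariant $\eps$-symmetric form if and only if $m_P=m_{P^*}$ for all $P$ and $m_P$ is even whenever $\tau(P)=-\eps$. Such a form is unique up to an automorphism of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $M_k(\FF)$, an orthogonal involution has trace $k$ and a symplectic one has trace $-k$. This gives (1). An invariant form pairs the isotypic component of $P$ only with that of $P^*$. If $P\cong P^*$, the invariant forms on $P\otimes\FF^m$ are the tensor products of a fixed $\tau(P)$-symmetric form on $P$ with arbitrary forms on $\FF^m$. Otherwise, they are given by pairings between the two multiplicity spaces. Thus (2) and (3) reduce to standard facts about bilinear forms.
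\end{proof}

The unitary group $\mathrm U(A)=\{a\in A\mid\vphi(a)a=1\}$ is a direct product $L=\prod_{j\in J}L_j$, where each $L_j$ is $\Ort_{n_j}$, $\Sp_{n_j}$ or $\GL_{n_j}$. The simple $A$-modules restrict to the standard modules of the factors and, for the factors $\GL_{n_j}$, their duals. We call these the \emph{natural modules} of $L$. They are simple and pairwise nonisomorphic.

For a set $X\subseteq J$ of orthogonal factors, define its \emph{weight} $w(X)=\sum_{j\in X}n_j$ and the character $\dt_X=\prod_{j\in X}\dt_j$ of $L$. Every morphism of algebraic groups $L\to\{\pm1\}$ has this form.

\begin{lemma}\label{lem:twist}
Let $X\ne\emptyset$, and let $W$ be a natural module of the factor $L_j$. Then $W\otimes\dt_X$ is a natural module if and only if $j\in X$ and $w(X)=2$. In this case, either $X=\{j\}$ and $W\otimes\dt_X\cong W$, or $X$ consists of two factors $\Ort_1$ whose natural modules are interchanged by the twist.
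\end{lemma}

\begin{proof}
Suppose $W\otimes\dt_X$ is a natural module of $L_k$. The other factors act trivially on both modules, so $X\subseteq\{j,k\}$. If $k\ne j$, then $L_j$ acts trivially on $W\otimes\dt_X$. Since $W$ is a simple faithful $L_j$-module, this forces $L_j=\Ort_1$ and $j\in X$. The same holds for $k$. If $k=j$, then $X=\{j\}$ and $W\cong W\otimes\dt_j$, so the trace $n_j-2$ of a reflection vanishes. The converse is clear, using $\rho$ in the case of $\Ort_2$.
\end{proof}

\begin{cor}\label{cor:span}
Let $\mathcal X$ be a group of sets of orthogonal factors under symmetric difference, and let $L_{\mathcal X}=\bigcap_{X\in\mathcal X}\ker\dt_X$. For natural modules $W_1$ and $W_2$,
\begin{equation}\label{eq:hom}
\Hom_{L_{\mathcal X}}(W_1,W_2)\cong\bigoplus_{X\in\mathcal X}\Hom_L(W_1\otimes\dt_X,W_2).
\end{equation}
The group $L_{\mathcal X}$ spans $A$ if and only if no member of $\mathcal X$ has weight $2$. In particular, $\mathrm U(A)$ spans $A$.
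\end{cor}

\begin{proof}
Formula \eqref{eq:hom} is the decomposition into eigenspaces for the finite abelian group $L/L_{\mathcal X}$. The reductive group $L_{\mathcal X}$ spans $A$ if and only if the natural modules stay simple and pairwise nonisomorphic on restriction to it. Now apply Lemma~\ref{lem:twist}.
\end{proof}

\subsection{Graded-involution-simple algebras}

From now on, $G$ denotes a finite elementary abelian $2$-group with identity $e$, and $\wG=\Hom(G,\{\pm1\})$ has identity $1$. We identify the character group of $\wG$ with $G$. A $G$-grading $A=\bigoplus A_g$ is the same as an action of $\wG$ by automorphisms, with $\chi$ acting on $A_g$ as $\chi(g)$. Involutions of graded algebras are required to preserve degrees.

A graded-division algebra $\D$ has a homogeneous basis $\{X_t\}_{t\in T}$, where $T$ is a subgroup of $G$, and $X_sX_t=\beta(s,t)X_tX_s$ for an alternating bicharacter $\beta\colon T\times T\to\{\pm1\}$. The isomorphism classes of such algebras correspond bijectively to the pairs $(T,\beta)$. The center of $\D$ is spanned by the $X_t$ with $t\in\rad\beta$, and $\D$ is a product of $|\rad\beta|$ copies of $M_\ell(\FF)$, where
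\[
\ell=\ell(T,\beta)=[T:\rad\beta]^{1/2}.
\]
The involutions of $\D$ are the maps $\vphi_0(X_t)=\eta(t)X_t$, where $\eta\colon T\to\{\pm1\}$ is a \emph{quadratic form with polarization $\beta$}, meaning that $\eta(st)=\beta(s,t)\eta(s)\eta(t)$. Such forms exist for every $\beta$.

A graded right $\D$-module $\U$ is determined by the function $\kappa\colon G/T\to\ZZ_{\ge0}$, where $\kappa(x)$ is the rank of $\U_x=\bigoplus_{g\in x}\U_g$. We consider nondegenerate $\FF$-bilinear maps $B\colon\U\times\U\to\D$, homogeneous of some degree $g_0$, such that
\[
B(u,vd)=B(u,v)d\quad\text{and}\quad B(v,u)=\delta\,\vphi_0(B(u,v))
\]
for all $u,v\in\U$ and $d\in\D$, where $\delta\in\{\pm1\}$. The quadruple $(\eta,\kappa,g_0,\delta)$ is the \emph{inertia} of $(\U,B)$. We write $E(\D,\U,B)$ for the graded algebra $\End_\D(\U)$ with the involution adjoint to $B$.

The next statement is the purely even case of \cite[\S\S3.4, 4.2, 4.5, 4.6]{HK}, written out for a group of exponent at most $2$. See also \cite{BK10} and \cite[Chapter~2]{EK}.

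\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item Every graded-simple algebra is isomorphic to some $S=\End_\D(\U)$. The pair $(T,\beta)$ and the function $\kappa$, taken up to translation, are a complete set of invariants. Moreover, $S\op\cong S$.
\item An algebra that is graded-involution-simple, but not graded-simple, is isomorphic to $S\times S\op$ with the exchange involution, for a graded-simple algebra $S$ that is unique up to isomorphism.
\item A graded-simple algebra with involution is isomorphic to some $E(\D,\U,B)$. The inertia determines $(\U,B)$ up to isomorphism. A quadruple with $\kappa\ne0$ is an inertia if and only if $\kappa(g_0x)=\kappa(x)$ for all $x$ and, in case $g_0\in T$ and $\delta\eta(g_0)=-1$, all values of $\kappa$ are even.
\item Two algebras $E(\D,\U,B)$ are isomorphic if and only if they have the same $(T,\beta)$ and their inertias are related by a translation of $\kappa$ and a transformation
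\begin{equation}\label{eq:action}
(\eta,\kappa,g_0,\delta)\mapsto(\beta(t,\cdot)\eta,\ \kappa,\ tg_0,\ \eta(t)\delta),\qquad t\in T.
\end{equation}
\end{enumerate}
\end{thm}

The identity component of $\End_\D(\U)$ is $\prod_{x\in G/T}M_{\kappa(x)}(\FF)$, and the involution takes the factor with index $x$ to the one with index $g_0x$. If $g_0\in T$, it has type $\delta\eta(g_0)$ on each factor. If $g_0=e$ and $\delta=1$, then $\U$ has a homogeneous orthonormal basis whose degrees are any prescribed coset representatives.

\section{Balanced Graded Algebras with Involution}\label{sec:balanced}

In this section we define the graded algebras that will replace dual pairs, and we classify them. Subsection~\ref{ssec:commutant} proves a double commutant property. Subsection~\ref{ssec:indicators} introduces the functions that serve as parameters, and Subsection~\ref{ssec:param} gives the classification.

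\subsection{Graded commutants}\label{ssec:commutant}

\begin{defi}\label{def:balanced}
Let $A=\bigoplus_{g\in G}A_g$ be a semisimple subalgebra of $\End(V)$ with a $G$-grading such that $\vphi(A_g)=A_g$ for all $g$. For $\chi\in\wG$, put
\[
A'_\chi=\{r\in\End(V)\mid ra=\chi(g)ar\text{ for all }g\in G,\ a\in A_g\}.
\]
The sum $A'=\sum_\chi A'_\chi$ is the \emph{graded commutant} of $A$. We say that $A$ is \emph{balanced} if every $A_g$ and every $A'_\chi$ contains an invertible element. In this case, we write
\[
H_g=A_g\cap\I(V),\qquad H=\bigcup_{g\in G}H_g,
\]
and define $H'_\chi$ and $H'$ in the same way using $A'$.
\end{defi}

An invertible element of $A'_\chi$ is an isomorphism from the $A$-module $V$ to its twist by the automorphism $\chi$.

We will use the following observation twice. Suppose a graded algebra has a semisimple identity component and an invertible element in every degree. Then the algebra is semisimple. Indeed, its radical is stable under the character group, hence graded. If it were nonzero, it would meet the identity component in a nonzero nilpotent ideal.

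\begin{prop}\label{prop:commutant}
Let $A$ be balanced. Then $A'$ is a balanced $\wG$-graded algebra and $(A')'=A$. The set $H$ is a reductive group, $H_g$ spans $A_g$ for every $g$, $H_e=\mathrm U(A_e)$, and $H/H_e\cong G$. Moreover, $hh'=\chi(g)h'h$ for $h\in H_g$ and $h'\in H'_\chi$.
\end{prop}

\begin{proof}
Choose invertible elements $u_g\in A_g$. Conjugation by $u_g$ acts on $A'_\chi$ as $\chi(g)$, so the sum of the $A'_\chi$ is direct. It is clearly a grading, and applying $\vphi$ to the defining relation gives $\vphi(A'_\chi)=A'_\chi$. Since $A'_1=\End_A(V)$ is semisimple, so is $A'$.

An operator commuting with $A'_1$ lies in $A$, by the double centralizer theorem. Conjugation by an invertible element of $A'_\chi$ acts on $A$ as $\chi$. Hence the ordinary commutant of $A'$ is $A_e$. In particular, $A_e$ is semisimple, and $(A')'_g=u_gA_e=A_g$.

The element $\vphi(u_g)u_g\in A_e$ is invertible and fixed by $\vphi$. It has a square root $s$ that is a polynomial in it, so $s\in A_e$ and $\vphi(s)=s$. Then $u_gs^{-1}\in H_g$. Thus $H_g$ is a coset of $H_e=\mathrm U(A_e)$, and the remaining claims follow from Corollary~\ref{cor:span}.
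\end{proof}

A balanced algebra is the product of its minimal $\vphi$-invariant graded ideals $A^i$, which correspond to the orbits of $\wG$ and $\vphi$ on the simple components. Accordingly, $V$ is the orthogonal sum of the spaces $V^i=A^iV$. The unit of $A^i$ has degree $e$, so it commutes with $A'$. Hence each $A^i\subseteq\End(V^i)$ is balanced and $A'=\prod_i(A^i)'$. Conversely, an orthogonal sum of balanced $G$-graded algebras is balanced. The group $H$ is the fiber product over $G$ of the groups $H(V^i)$ of the constituents. Note also that $A$ and $A'$ have the same central elements of identity degree, namely $A_e\cap A'_1$. So $A$ is graded-simple, or graded-involution-simple, if and only if $A'$ is.

\subsection{Quadratic indicators}\label{ssec:indicators}

\begin{defi}
A \emph{quadratic indicator} on $G$ is a function $q\colon G\to\{0,\pm1\}$ whose support is a coset $g_0T$ of a subgroup $T$, and such that
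\begin{equation}\label{eq:q}
q(g_0t)=\delta\eta(t)\quad\text{for all }t\in T,
\end{equation}
where $\delta\in\{\pm1\}$ and $\eta$ is a quadratic form on $T$. We denote the polarization of $\eta$ by $\beta$. The \emph{dual} of $q$ is the function on $\wG$ given by
\[
q'(\chi)=\eps\sgn\hat q(\chi),\qquad\text{where }\hat q(\chi)=\sum_{g\in G}q(g)\chi(g).
\]
\end{defi}

Replacing $g_0$ by $tg_0$ changes $(\eta,g_0,\delta)$ exactly as in \eqref{eq:action}. Thus $(T,\beta)$ depends only on $q$, and \emph{quadratic indicators correspond bijectively to the orbits of triples $(\eta,g_0,\delta)$ under \eqref{eq:action}}.

For any pair $(T,\beta)$, let $T'=(\rad\beta)^\perp\subseteq\wG$. Each $\psi\in T'$ restricts to $T$ as $\beta(s_\psi,\cdot)$, for some $s_\psi\in T$ that is unique modulo $\rad\beta$. Define $\beta'(\psi_1,\psi_2)=\beta(s_{\psi_1},s_{\psi_2})$.

\begin{lemma}\label{lem:fourier}
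The function $q'$ is a quadratic indicator on $\wG$ with subgroup $T'$ and bicharacter $\beta'$. Moreover, $(q')'=q$.
\end{lemma}

\begin{proof}
We have $\hat q(\chi)=\delta\chi(g_0)\sum_{t\in T}\eta(t)\chi(t)$. Since $\eta(t)\eta(st)=\eta(s)\beta(s,t)$,
\[
\hat q(\chi)^2=\sum_{s\in T}\eta(s)\chi(s)\sum_{t\in T}\beta(s,t)=|T|\sum_{s\in\rad\beta}\eta(s)\chi(s).
\]
The restriction of $\eta$ to $\rad\beta$ is a character. So the support of $\hat q$ is a coset of $T'$, and $|\hat q|$ is constant on it. For $\psi\in T'$ and $s=s_\psi$, the substitution $t\mapsto st$ gives
\[
\hat q(\chi\psi)=\psi(g_0)\eta(s)\chi(s)\,\hat q(\chi).
\]
For $\chi$ in the support, the coefficient on the right is a quadratic form in $\psi$ with polarization $\beta'$. The last claim is Fourier inversion.
\end{proof}

The link between these functions and graded algebras is a trace formula. For $\chi\in\wG$, we denote by $\vphi^\chi$ the involution $a\mapsto\chi(g)\vphi(a)$, where $a$ has degree $g$.

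\begin{lemma}\label{lem:simple}
Let $S=\End_\D(\U)$ have parameters $(T,\beta,\kappa)$.
\begin{enumerate}
\item Every $S_g$ contains an invertible element if and only if $\kappa$ is constant.
\item Let $\kappa\equiv n$ and $k=n[G:T]$. Then $S$ has $|\rad\beta|$ simple modules, all of dimension $k\ell$, and $\wG$ permutes them transitively. An $S$-module is isomorphic to all its twists if and only if all simple modules occur in it with the same multiplicity $m$. Its dimension is then $nm|G|/\ell$.
\item If, in addition, $(S,\vphi)=E(\D,\U,B)$ and $q$ is defined by \eqref{eq:q}, then $\tr(\vphi|_{S_g})=kq(g)$ for all $g$. Every simple module has type $\sgn\hat q(\chi)$ with respect to $\vphi^\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
An invertible element of degree $g$ is an isomorphism between $\U$ and its shift by $g$. This gives (1). For (2), note that $S\cong M_k(\D)$, and that the action of $\wG$ on the simple components is transitive because $S$ is graded-simple.

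For (3), define $E_{u,v}(w)=uB(v,w)$ for $u,v,w\in\U$. Then $E_{ud,v}=E_{u,v\vphi_0(d)}$ and $\vphi(E_{u,v})=\delta E_{v,u}$. Let $u_1,\dots,u_k$ be a homogeneous basis of $\U$, with degrees $g_1,\dots,g_k$. The operators $E_{u_iX_t,u_j}$, of degree $g_ig_jg_0t$, form a basis of $S$, and
\[
\vphi(E_{u_iX_t,u_j})=\delta\eta(t)E_{u_jX_t,u_i}.
\]
Only the terms with $i=j$ contribute to the trace, and they have degree $g_0t$. So $\tr(\vphi|_{S_g})=kq(g)$, and therefore $\tr\vphi^\chi=k\hat q(\chi)$. Since $\wG$ commutes with $\vphi^\chi$, all simple modules have the same type with respect to $\vphi^\chi$. Lemma~\ref{lem:forms}(1) identifies this type.
\end{proof}

\subsection{Parametrization and classification}\label{ssec:param}

\begin{defi}\label{def:blocks}
A \emph{block} over $G$ is one of the following, where $n$ and $m$ are positive integers.
\begin{enumerate}
\item A \emph{linear block} is a quadruple $(T,\beta,n,m)$, where $\beta$ is an alternating bicharacter on a subgroup $T\subseteq G$. Its dimension is $2nm|G|/\ell$ and its dual is $(T',\beta',m,n)$.
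\item A \emph{Hermitian block} is a triple $(q,n,m)$, where $q$ is a quadratic indicator on $G$, the number $n$ is even if $q(e)=-1$, and the number $m$ is even if $q'(1)=-1$. Its dimension is $nm|G|/\ell$ and its dual is $(q',m,n)$.
\end{enumerate}
A \emph{datum} $\dd$ over $G$ is a nonempty finite multiset of blocks over $G$. Its dimension is the sum of the dimensions of its blocks, and the duals of its blocks form a datum $\dd'$ over $\wG$. Two data are \emph{equivalent} if an isomorphism of the underlying groups takes one to the other.
\end{defi}

To construct a model for a block, let $S=\End_\D(\U)$ have parameters $(T,\beta)$ and $\kappa\equiv n$. Let $W$ be the direct sum of $m$ copies of each simple $S$-module. For a linear block, we let $S\times S\op$ act on $W\oplus W^*$, which carries the hyperbolic $\eps$-symmetric form. For a Hermitian block, we give $S$ the involution with inertia $(\eta,\kappa,g_0,\delta)$ defined by \eqref{eq:q}, and we give $W$ a nondegenerate invariant $\eps$-symmetric form. By Theorem~\ref{thm:known}(3), the involution exists precisely under the stated condition on $n$. By Lemmas~\ref{lem:forms}(3) and~\ref{lem:simple}(3), the form exists precisely under the stated condition on $m$.

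For a datum $\dd$ of dimension $\dim V$, we identify $V$ with the orthogonal sum of the spaces of its blocks, and denote by $A(\dd)\subseteq\End(V)$ the product of their algebras. The group $H_e$ of $A(\dd)$ is the product of the following contributions of the blocks:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
\text{linear}&q(e)=0&q(e)=1&q(e)=-1\\ \hline
\rule{0pt}{3ex}(\GL_n)^{[G:T]}&(\GL_n)^{[G:T]/2}&(\Ort_n)^{[G:T]}&(\Sp_n)^{[G:T]}
\end{array}
\end{equation}

\begin{thm}\label{thm:balanced}
The algebras $A(\dd)$ are balanced. Every balanced $G$-graded subalgebra of $\End(V)$ is conjugate under $\I(V)$, as a graded algebra, to $A(\dd)$ for exactly one datum $\dd$ over $G$. Moreover, $A(\dd)'$ is conjugate to $A(\dd')$.
\end{thm}

\begin{proof}
The decomposition into minimal $\vphi$-invariant graded ideals is canonical, so we may assume that $A$ is graded-involution-simple. By Lemma~\ref{lem:simple}, $A$ is balanced if and only if $\kappa$ is a constant $n$ and all simple $A$-modules have the same multiplicity $m$ in $V$. By Theorem~\ref{thm:known}, the graded algebra with involution is then classified by $(T,\beta,n)$ if it is not graded-simple, and by $(q,n)$ if it is. The module $V$ is determined by $m$, and its form is unique by Lemma~\ref{lem:forms}(3). This proves the first two claims.

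The algebra $A'_1=\End_A(V)$ is a product of copies of $M_m(\FF)$, so the first integer parameter of $A'$ is $m$. By symmetry, the second is $n$.

Suppose the block is Hermitian, so that $A'$ is graded-simple. The map sending $r$ to the form $b_r(v,w)=\langle rv,w\rangle$ identifies $A'_\chi$ with the space of $\vphi^\chi$-invariant forms on $V$, and $b_{\vphi(r)}(v,w)=\eps b_r(w,v)$. By Lemmas~\ref{lem:forms}(2) and~\ref{lem:simple}(3),
\[
\tr(\vphi|_{A'_\chi})=\eps\,m\,|\rad\beta|\sgn\hat q(\chi)=m\,|\rad\beta|\,q'(\chi).
\]
Lemma~\ref{lem:simple}(3), applied to $A'$, shows that the indicator of $A'$ is $q'$.

If the block is linear, then $A'\cong S'\times(S')\op$, where $S'$ is the graded commutant of $S$ in $\End(W)$. This algebra does not depend on any form. To compute it, choose a quadratic indicator $q$ with the given $(T,\beta)$ and $q(e)=1$, and temporarily choose the sign $\eps$ so that $q'(1)\ne-1$. Then $(q,n,m)$ is a Hermitian block with algebra $S$ and space $W$. By the previous paragraph and Lemma~\ref{lem:fourier}, $S'$ has parameters $(T',\beta')$.
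\end{proof}

In particular, the group $H'_1$ is also given by \eqref{eq:table}, with $n$, $q(e)$ and $[G:T]$ replaced by $m$, $q'(1)$ and $|\rad\beta|$.

\section{Dual Pairs in Classical Groups}\label{sec:groups}

We now return to groups. Subsection~\ref{ssec:transfer} attaches a balanced algebra to any two subgroups that commute up to sign. The subsequent subsections determine, for each series, which data arise from dual pairs. For a datum $\dd$, the symbols $H$ and $H'$ always refer to the algebra $A=A(\dd)$.

\subsection{Transfer to graded algebras}\label{ssec:transfer}

Let $K$ and $K'$ be reductive subgroups of $\I(V)$ with $K'\subseteq K^\sharp$. Define $c(k,k')\in\{\pm1\}$ by $kk'=c(k,k')k'k$. The map $c$ is bimultiplicative and constant on connected components. Let $G$ be the quotient of $K$ by the left kernel of $c$. Then $G$ is a finite elementary abelian $2$-group, and the quotient of $K'$ by the right kernel is identified with $\wG$. Set
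\[
A(K,K')_g=\{r\in\End(V)\mid rk'=c(g,k')k'r\text{ for all }k'\in K'\}.
\]

\begin{prop}\label{prop:transfer}
The algebra $A=A(K,K')$ is balanced. We have $K\subseteq H$ and $K'\subseteq H'$, these subgroups meet every $H_g$ and every $H'_\chi$ respectively, and $K'$ spans $A'$. Conversely, if reductive subgroups $K$ and $K'$ are related in this way to a balanced algebra $A$, then $A=A(K,K')$, with the natural identification of the grading groups.
\end{prop}

\begin{proof}
The spaces $A_g$ are $\vphi$-invariant eigenspaces for the action of $K'$ by conjugation, so they form a graded algebra. The component $A_g$ contains the elements of $K$ with image $g$. Since $A_e=\End_{K'}(V)$ is semisimple, so is $A$. The elements of $K'$ with image $\chi$ lie in $A'_\chi$, so $A$ is balanced. The span of $K'$ and the algebra $A'$ are semisimple and have the same commutant $A_e$, so they coincide.

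For the converse, the commutator pairing of $K$ and $K'$ is induced by the perfect pairing of $G$ and $\wG$. Since $K'$ spans $A'$, we get $A(K,K')=(A')'=A$.
\end{proof}

\subsection{Projective symplectic and orthogonal groups}

\begin{defi}\label{def:exceptional}
A datum is \emph{exceptional} if it consists of one of the following:
\begin{enumerate}
\item one block $(q,2,m)$ with $q(e)=1$ and $T=G$;
\item one block $(q,1,m)$ with $q(e)=1$ and $[G:T]=2$;
\item two equal blocks $(q,1,m)$ with $q(e)=1$ and $T=G$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:exceptional}
We have $H^\sharp=H'$ if and only if $\dd$ is not exceptional. If $\dd$ is exceptional, then $H^\sharp\smallsetminus H'$ contains an element of determinant $1$.
\end{prop}

\begin{proof}
Let $r\in H^\sharp$, and define $\psi\colon H\to\{\pm1\}$ by $rhr^{-1}=\psi(h)h$. If $\psi$ is trivial on $H_e$, then $\psi\in\wG$ and $r\in H'_\psi$, because $H_g$ spans $A_g$.

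Otherwise, $\psi|_{H_e}=\dt_X$ with $X\ne\emptyset$, and $V\cong V\otimes\dt_X$ as $H_e$-modules. The simple constituents of $V$ are exactly the natural modules of $H_e$. By Lemma~\ref{lem:twist}, $X$ contains all factors and has weight $2$. So $H_e$ is $\Ort_2$ or $\Ort_1\times\Ort_1$. If there is one block, \eqref{eq:table} shows that we are in case (1) or (2). If there are two, each has $q(e)=1$, $n=1$ and $T=G$, and $r$ interchanges their spaces. Conjugation by $r$ preserves each $H_g$, hence each $A_g$. So the blocks are equal by Theorem~\ref{thm:balanced}.

Conversely, let $\dd$ be exceptional. In cases (1) and (2), take $g_0=e$ and $\delta=1$, and choose an orthonormal basis of $\U$, with degrees $(e,e)$ in case (1) and $(e,g)$, $g\notin T$, in case (2). Then $A=M_2(\FF)\otimes\D$, and the involution is the transposition tensored with $\vphi_0$. In case (3), $A$ is the tensor product of the algebra of diagonal $2\times2$ matrices and $\D$. In all cases, $V=\FF^2\otimes V_0$, every element of $H$ has the form $x\otimes y$ with $x\in\Ort_2$, and $\zeta\otimes1\in H_e$. Thus $\rho\otimes1$ lies in $H^\sharp$ and has determinant $1$. It does not commute with $H_e$, so it is not in $H'$.
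\end{proof}

\begin{thm}\label{thm:PI}
Every dual pair in $\PSp(V)$ or $\PO(V)$ is conjugate to the pair $(H,H')$ of a datum $\dd$ of dimension $\dim V$ such that neither $\dd$ nor $\dd'$ is exceptional, and every such datum gives a dual pair. Moreover, two of these pairs are conjugate if and only if their data are equivalent.
\end{thm}

\begin{proof}
Let $(K,K')$ be a dual pair, and let $A=A(K,K')$. By Proposition~\ref{prop:transfer}, $K\subseteq H\subseteq(K')^\sharp=K$, and likewise $K'=H'$. By Theorem~\ref{thm:balanced}, we may assume $A=A(\dd)$. Proposition~\ref{prop:exceptional}, applied to $A$ and $A'$, shows that $(H,H')$ is a dual pair exactly when neither $\dd$ nor $\dd'$ is exceptional. Finally, $A(H,H')=A$ by Proposition~\ref{prop:transfer}. So the pair determines $G$ and the graded algebra, and the last claim follows from Theorem~\ref{thm:balanced}.
\end{proof}

If $\dim V$ is odd, then $\PO(V)\cong\SO(V)$. Since blocks over a nontrivial group have even dimension, only $G=\{e\}$ occurs in this case.

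\subsection{Projective special orthogonal groups}

In this subsection, $\eps=1$ and $\dim V$ is even. We first compute the determinant on $H$.

\begin{defi}
A block is \emph{odd} if it has the form $(q,n,m)$, where $q$ is the characteristic function of $\{e\}$ and $m$ is odd.
\end{defi}

For an odd block, the space is $\FF^n\otimes\FF[G]\otimes\FF^m$. The group $H$ is the wreath product $\Ort_n\wr G$ acting on the first two factors, and $H'_1=1\otimes1\otimes\Ort_m$. The dual of a block is odd if and only if the block is $(q,n,m)$ with $q\equiv1$ and $n$ odd.

\begin{lemma}\label{lem:det}
Let $H$ be the group of a single block $b$.
\begin{enumerate}
\item If $b$ is odd, the determinant on $H_e$ is the product of the determinants of its $|G|$ factors $\Ort_n$. Otherwise, the determinant is trivial on $H_e$ and induces a character $\Delta_b\in\wG$.
\item If $b$ is not odd, then $\Delta_b\ne1$ if and only if $b=(q,n,m)$ with $nm$ odd and one of the following holds:
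\begin{enumerate}
\item $|G|=2$, and $q$ is the characteristic function of $G$ or of $G\smallsetminus\{e\}$;
\item $|G|=4$, $q(e)=1$, and $q$ takes the values $1,1,1,-1$. In this case, $\Delta_b(g)=-q(g)$ for $g\ne e$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The factors $\GL_n$ and $\Sp_n$ are connected. If $q(e)=1$, the natural module of each of the $[G:T]$ factors $\Ort_n$ occurs with multiplicity $m|T|/\ell=m\ell|\rad\beta|$. This number is odd exactly when $m$ is odd and $T$ is trivial.

(2) We have $H\subseteq\mathrm U(A)$. The latter group is connected unless $b$ is Hermitian and its simple modules have type $1$, that is, $\hat q(1)>0$. Assume this is the case. Then the determinant on $H$ is $(\prod_P\dt_P)^m$, where $P$ runs over the simple $A$-modules and each $\dt_P$ takes values $\pm1$. So we may also assume that $m$ is odd. The modules $P$ are twists of one another by characters of $G$, and have dimension $k\ell$, where $k=n[G:T]$.

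Suppose $k\ell$ is odd. Then $n$ is odd, $T=G$ and $\beta$ is trivial. So $\pm q$ is a character, and $\hat q(1)>0$ forces $q\equiv1$. As $b$ is not odd, $G$ is nontrivial. There are $|G|$ simple modules, and we obtain $\Delta_b=\prod_{\chi\in\wG}\chi$. This is nontrivial exactly when $|G|=2$.

Suppose $k\ell$ is even. Then $\dt_P$ does not depend on $P$, so $\Delta_b=\dt_P^{|\rad\beta|}$, and we may assume that $\beta$ is nondegenerate.

If $T$ is trivial, $q$ is the characteristic function of an element $g_0$, and $g_0\ne e$ because $b$ is not odd. Here $P=\FF^n\otimes\FF[G]$, where the form on $\FF[G]$ pairs $x$ with $g_0x$. The translation by $g\ne e$ belongs to $H_g$ and has determinant $(-1)^{n|G|/2}$. This is $-1$ exactly when $n$ is odd and $|G|=2$.

If $T$ is nontrivial, then $\ell$ is even. Let $G_1$ be a complement of $T$ in $G$. Choose $g_0$ and the degrees of a basis of $\U$ in $G_1$. Then the Gram matrix of $B$ has entries in $\FF$. So $A=M_k(\FF)\otimes\D$ as an algebra with involution, where $M_k(\FF)$ is $G_1$-graded and $\D\cong M_\ell(\FF)$. Scale the $X_t$ to be unitary, so that $X_t^2=\eta(t)$. The elements of $H$ have the form $x\otimes X_t$ with $x$ unitary, and $\det x=\pm1$. For $t\ne e$, the matrix $X_t$ anticommutes with some $X_s$, so its two eigenvalues have equal multiplicities. Hence
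\[
\dt_P(x\otimes X_t)=(\det x)^\ell(\det X_t)^k=(-\eta(t))^{k\ell/2}\qquad(t\ne e),
\]
while $\dt_P(x\otimes1)=1$. A nontrivial value requires $\ell=2$ and $k$ odd, that is, $T=G$ has order $4$ and $n$ is odd. Then $q(e)=1$, $\eta=q$, and $\hat q(1)>0$ leaves exactly case (b).
\end{proof}

\begin{defi}
For a datum $\dd$ over $G$, put
\[
\nu=|G|\sum_{(q,n,m)\text{ odd}}n\qquad\text{and}\qquad\Delta=\prod_{b\text{ not odd}}\Delta_b\in\wG,
\]
where blocks are counted with multiplicity. Let $\nu'$ and $\Delta'\in G$ be the corresponding invariants of $\dd'$. We say that $\dd$ is \emph{proper} if $\nu>0$ or $\Delta=1$. We say that $\dd$ is \emph{doubly exceptional} if all its blocks are odd, $\nu=4$, and either $G$ is nontrivial or the list of pairs $(n,m)$ has one of the forms
\[
\{(2,a),(2,b)\},\qquad\{(2,a),(1,b),(1,b)\},\qquad\{(1,a),(1,a),(1,b),(1,b)\}.
\]
Here $a=b$ is allowed.
\end{defi}

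By Lemma~\ref{lem:det}, the determinant on $H_e$ is $\dt_\Omega$, where $\Omega$ is the set of factors coming from odd blocks, and $w(\Omega)=\nu$. The number $\nu$ is even, since $-1\in H_e$ is a proper isometry. The datum is proper if and only if $H^+$ meets every $H_g$. In that case, Corollary~\ref{cor:span} shows that
\begin{equation}\label{eq:spanplus}
H^+\text{ spans }A\iff\nu\ne2.
\end{equation}

\begin{prop}\label{prop:plus}
Let $\dd$ be proper, with $\nu\ne2$. Then $((H^+)^\sharp)^+=(H')^+$ if and only if $\dd$ is neither exceptional nor doubly exceptional.
\end{prop}

\begin{proof}
If $\nu=0$, then $H^+=H$ and Proposition~\ref{prop:exceptional} applies. So let $\nu\ge4$, in which case $\dd$ is not exceptional.

Let $r\in(H^+)^\sharp$, with $rhr^{-1}=\psi(h)h$ for $h\in H^+$. If $\psi$ is trivial on $H_e^+$, then $r\in H'$ by \eqref{eq:spanplus}. Suppose it is not. The component group of $H_e$ is an elementary abelian $2$-group, so $\psi|_{H_e^+}$ is the restriction of some $\dt_X$. Both $X$ and the symmetric difference $Y$ of $X$ and $\Omega$ are nonempty.

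The natural modules of $H_e$ remain simple and pairwise nonisomorphic over $H_e^+$, and twisting by $\psi$ permutes them, preserving their multiplicities in $V$. By \eqref{eq:hom}, for each natural module $W$, one of $W\otimes\dt_X$ and $W\otimes\dt_Y$ is natural. By Lemma~\ref{lem:twist}, the set $J$ of all factors is covered by those of $X$ and $Y$ that have weight $2$. Since $w(\Omega)\ge4$, both have weight $2$, they are disjoint, and $J=X\sqcup Y=\Omega$. So all blocks are odd and $\nu=4$. Each of $X$ and $Y$ is either one factor $\Ort_2$, or two factors $\Ort_1$ whose natural modules have equal multiplicities. Hence $\dd$ is doubly exceptional.

Conversely, let $\dd$ be doubly exceptional. We claim that
\[
V=(\FF^2\otimes V_1)\perp(\FF^2\otimes V_2),
\]
where $\dim V_1$ and $\dim V_2$ are odd, $H$ lies in $\Ort_2\times\Ort_2$ or in its extension by the interchange of two identical summands, and $(\zeta,\zeta)\in H_e$. For trivial $G$, this is visible from the three lists. For $|G|=2$, there are either two blocks with $n=1$, each giving a summand, or one block with $n=2$, whose group is $\Ort_2\wr G$. For $|G|=4$, there is one block with $n=1$, and we split $\FF[G]$ according to the cosets of a subgroup of order $2$.

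The interchange is proper and commutes with $r=(\rho,\rho)$. If $(x_1,x_2)\in\Ort_2\times\Ort_2$ acts on $V$ as a proper isometry, then $\det x_1=\det x_2$, so it commutes with $r$ up to sign. Thus $r\in((H^+)^\sharp)^+$. But $r$ does not commute with $(\zeta,\zeta)$, so $r\notin H'$.
\end{proof}

The case $\nu=2$ produces one additional family.

\begin{prop}\label{prop:sporadic}
Let $\dd$ and $\dd'$ be proper, with $\nu=2$ and $\nu'\ne2$. Then $(H^+,(H')^+)$ is a dual pair in $\PSO(V)$ if and only if $|G|=2$, the unique odd block has $n=m=1$, $\nu'=0$ and $\Delta\ne1$.
\end{prop}

\begin{proof}
Let $V_0$ be the sum of the spaces of the odd blocks, and let $V_1=V_0^\perp$. We extend isometries of $V_0$ by the identity on $V_1$. If the pair is dual, every proper isometry commuting with $H^+$ must lie in $H'_1$.

Suppose $G$ is trivial. If there is one odd block, then $V_0=\FF^2\otimes\FF^m$ and $H^+$ acts on it through $\SO_2\otimes1$. This group commutes with $H^+$ and is not contained in $H'_1$. If there are two odd blocks, then $H^+$ acts on $V_0$ by $\pm1$. So $\SO(V_0)$ commutes with $H^+$, but it does not preserve the two blocks. In both cases, the pair is not dual.

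Otherwise $|G|=2$, and there is one odd block, with $n=1$. Then $V_0=\FF^2\otimes\FF^m$ and $H(V_0)=\langle\zeta,\sigma\rangle\otimes1$. The group $H^+$ acts on $V_0$ through $\{\pm1,\pm\rho\}$ if $\Delta=1$, and through $\{\pm1,\pm\sigma\}$ if $\Delta\ne1$. In the first case, $\SO_2\otimes1$ again shows that the pair is not dual. In the second case, let $V_+\subseteq V_0$ be the fixed space of $\sigma\otimes1$, which has dimension $m$. The group $\Ort(V_+)$ commutes with $H^+$, and none of its nontrivial elements agrees on $V_0$ with an element of $H'_1$. So if the pair is dual, then $\SO(V_+)$ is trivial and $H'_1(V_1)$ has no improper elements. This means that $m=1$ and $\nu'=0$.

Now assume all the stated conditions. As $\dd'$ is proper and $\nu'=0$, we have $H'=(H')^+$. Since $\Delta\ne1$ and $\nu'=0$, Lemma~\ref{lem:det} shows that $\dd$ contains a block whose indicator is the characteristic function of $G\smallsetminus\{e\}$. This block differs from the odd one, so $\dd'$ is not exceptional. By Proposition~\ref{prop:exceptional}, $(H')^\sharp=H$, and hence $((H')^\sharp)^+=H^+$.

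It remains to consider a proper isometry $r$ with $rhr^{-1}=\psi(h)h$ for all $h\in H^+$. The group $H_e^+=\Ort_1\times H_e(V_1)$, with $\Ort_1$ acting on $V_0$ by scalars, is a product of classical groups, and $V$ is a sum of its natural modules. The block just found contributes a factor $\GL_n$. By Lemma~\ref{lem:twist}, $\psi$ is trivial on $H_e^+$. Multiplying $r$ by an element of $H'$, we may assume $\psi=1$. Then $r$ preserves $V_0$ and $V_1$. Since $H^+$ projects onto $H(V_1)$, the restriction of $r$ to $V_1$ lies in $H'_1(V_1)$, so it is proper. Therefore the restriction to $V_0=\FF^2$ is a proper isometry commuting with $\sigma$, that is, $\pm1$. Hence $r\in H'$.
\end{proof}

\begin{thm}\label{thm:PSO}
Let $\dim V$ be even. Every dual pair in $\PSO(V)$ is conjugate under $\Ort(V)$ to the pair $(H^+,(H')^+)$ of a datum $\dd$ of dimension $\dim V$ that belongs to one of the following two disjoint families, and every such datum gives a dual pair.

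\smallskip\noindent
\fbox{\emph{Regular}} Both $\dd$ and $\dd'$ are proper, $\nu\ne2$, $\nu'\ne2$, and neither $\dd$ nor $\dd'$ is exceptional or doubly exceptional.

\smallskip\noindent
\fbox{\emph{Sporadic}} $|G|=2$, there is exactly one odd block, this block has $n=m=1$, and $\nu'=0$, $\Delta\ne1$, $\Delta'=e$.

\smallskip\noindent
Moreover, two of these pairs are conjugate under $\Ort(V)$ if and only if their data are equivalent.
\end{thm}

\begin{proof}
Let $(K,K')$ be a dual pair in $\PSO(V)$. After conjugation, $A(K,K')=A(\dd)$ for some datum $\dd$. By Proposition~\ref{prop:transfer}, $K\subseteq H^+\subseteq((K')^\sharp)^+=K$, and likewise $K'=(H')^+$. The same proposition and \eqref{eq:spanplus} show that $\dd$ and $\dd'$ are proper and $\nu'\ne2$. Conversely, under these conditions $A(H^+,(H')^+)=A(\dd)$, so the pair determines $\dd$ up to equivalence. Whether the pair is dual is decided by Proposition~\ref{prop:plus}, applied to $\dd$ and $\dd'$, if $\nu\ne2$, and by Proposition~\ref{prop:sporadic} if $\nu=2$.
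\end{proof}

\subsection{Spin groups}

Let $\eps=1$ and $\dim V\ge3$. Both members of a dual pair in $\Spin(V)$ contain the kernel of the map to $\SO(V)$, so we identify them with their images. These images commute, so only data over the trivial group will be needed. The blocks of such a datum have groups $(H,H')$ equal to $(\Ort_n,\Ort_m)$, $(\Sp_n,\Sp_m)$ or $(\GL_n,\GL_m)$.

Let $J_0$ index the orthogonal blocks, and let $(n_j,m_j)$ be their parameters. Denote by $\bar n,\bar m\in\ZZ_2^{J_0}$ the reductions of these parameters modulo $2$. We identify vectors in $\ZZ_2^{J_0}$ with subsets of $J_0$, and use the standard dot product. Define surjective homomorphisms $a\colon H\to\ZZ_2^{J_0}$ and $a'\colon H'\to\ZZ_2^{J_0}$ by
\[
\det h_j=(-1)^{a(h)_j},\qquad\det h'_j=(-1)^{a'(h')_j}.
\]
Their kernels are the identity components. An element $h\in H$ is proper if and only if $a(h)\in\bar m^\perp$, and $h'\in H'$ is proper if and only if $a'(h')\in\bar n^\perp$.

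\begin{lemma}\label{lem:clifford}
For $h\in H^+$ and $h'\in(H')^+$, the commutator of their lifts to $\Spin(V)$ is $(-1)^{a(h)\cdot a'(h')}$.
\end{lemma}

\begin{proof}
The commutator is constant on connected components. So we may assume that $h_j=\operatorname{diag}(-1,1,\dots,1)$ when $a(h)_j=1$, and that all other components of $h$ are trivial; and similarly for $h'$. In a suitable orthonormal basis of $V$, the two operators are diagonal. They have eigenvalue $-1$ on index sets $I$ and $I'$ of even size, and $|I\cap I'|\equiv a(h)\cdot a'(h')$ modulo $2$. Their lifts are scalar multiples of the corresponding monomials in the Clifford algebra, and these commute up to the sign $(-1)^{|I||I'|-|I\cap I'|}$.
\end{proof}

\begin{defi}
A \emph{spin datum} is a datum over the trivial group together with subspaces $C,C'\subseteq\ZZ_2^{J_0}$ such that
\begin{enumerate}
\item $C=(C')^\perp\cap\bar m^\perp$ and $C'=C^\perp\cap\bar n^\perp$;
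\item no $X\in C^\perp$ satisfies $\sum_{j\in X}n_j=2$, and no $X\in(C')^\perp$ satisfies $\sum_{j\in X}m_j=2$.
\end{enumerate}
Two spin data are \emph{equivalent} if there is a bijection between their blocks that preserves the parameters and matches the subspaces.
\end{defi}

\begin{thm}\label{thm:Spin}
Every dual pair in $\Spin(V)$ is conjugate under $\Ort(V)$ to the pair $(a^{-1}(C),(a')^{-1}(C'))$ of a spin datum of dimension $\dim V$, and every such datum gives a dual pair. Moreover, two of these pairs are conjugate under $\Ort(V)$ if and only if their spin data are equivalent.
\end{thm}

\begin{proof}
Let $(K,K')$ be a dual pair and $A=A(K,K')=\End_{K'}(V)$. Then $K\subseteq H^+$, $K'\subseteq(H')^+$, and $K'$ spans $A'$. Put $C=a(K)$ and $C'=a'(K')$. By Lemma~\ref{lem:clifford} and duality, $K$ consists of all $h\in H^+$ with $a(h)\in(C')^\perp$, and similarly for $K'$. So $K$ and $K'$ are the full preimages of $C$ and $C'$, and condition (1) holds. The second half of condition (2) follows from Corollary~\ref{cor:span}.

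Suppose some $X\in C^\perp$ has $\sum_{j\in X}n_j=2$. Let $V_0$ be the sum of the spaces of the blocks in $X$. Then $K$ acts on $V_0$ through $\SO_2\otimes1$ if $|X|=1$, and through $\pm1$ if $|X|=2$. Accordingly, $\SO_2\otimes1$ or $\SO(V_0)$ commutes with $K$. This group is connected, so the lifts commute as well, and it must lie in $K'$. But it is not contained in $H'$, a contradiction.

Conversely, take a spin datum, and let $K=a^{-1}(C)$ and $K'=(a')^{-1}(C')$. By condition (2) and Corollary~\ref{cor:span}, these groups span $A$ and $A'$. So their centralizers in $\Ort(V)$ are $H'$ and $H$. Condition (1) and Lemma~\ref{lem:clifford} now show that the pair is dual. Since $K$ spans $A$, the pair determines the blocks, and then also $C$ and $C'$. The last claim follows from Theorem~\ref{thm:balanced}.
\end{proof}

\subsection{Examples}

\begin{ex}
For $\PSp_2\cong\PGL_2$, Theorem~\ref{thm:PI} gives six classes. Let $Q$ be a maximal torus and $N(Q)$ its normalizer. For trivial $G$, we get $(\PGL_2,1)$, $(1,\PGL_2)$ and $(Q,Q)$. For $|G|=2$, we get $(N(Q),\ZZ_2)$ and $(\ZZ_2,N(Q))$. For $|G|=4$, we get the Klein four-group paired with itself.
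\end{ex}

\begin{ex}
The exceptional isomorphisms provide checks on the lists. For $\PSp_4$, the numbers of classes with $|G|=1,2,4,8,16$ are $8,9,6,2,1$. Their sum is $26$, which is also the number of data of dimension $5$ for $\PO_5\cong\PSp_4$. For $\PSO_4\cong\PGL_2\times\PGL_2$, Theorem~\ref{thm:PSO} gives $6,6,6,2,1$ classes. Their sum is $21$, the number of ways to choose two of the six classes above, without order and with repetition. For $\Spin_6$, Theorem~\ref{thm:Spin} gives $11$ classes, which matches the $11$ classes of dual pairs in $\SL_4$.
\end{ex}

\begin{ex}
The smallest sporadic pair lies in $\PSO_6$. Write $V$ as an orthogonal sum of three copies of $\FF^2$. Then
\begin{align*}
K&=\big\langle\{\pm1\}\times\SO_2\times\{\pm1\},\ (\sigma,\sigma,\rho)\big\rangle,\\
K'&=\big\langle\{\pm1\}\times\{\pm1\}\times\SO_2,\ (\zeta,\rho,\sigma)\big\rangle.
\end{align*}
On the first summand, each group spans a two-dimensional algebra whose graded commutant is all of $M_2(\FF)$. So the spans of $K$ and $K'$ are not graded commutants of each other. By Theorems~\ref{thm:PI} and~\ref{thm:PSO} and their proofs, this happens in the projective groups only for the sporadic family.
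\end{ex}

\end{document}
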